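\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title{A sharp form of Stein's maximal principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_m$ be $k$-linear operators that commute with an ergodic group, for instance with the translations of a compact homogeneous space. We show that a.e.\ convergence on a product of arbitrary rearrangement-invariant spaces forces an explicit bound for the decreasing rearrangement of the maximal function, and we prove that this bound is sharp. For Lebesgue spaces the result covers all exponents $0<p_j\le\infty$ and contains the bilinear theorem of Gao and Grafakos, which concerns $1\le p,q\le 2$. When an exponent exceeds $2$, the weak-type estimate at the H\"older exponent fails in general, but it holds after an $L^2$ term is added. The main tool is a multilinear estimate for random functions that are small on average at every point. We give applications to Orlicz spaces and to Fourier series of continuous functions.
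\end{abstract}

\maketitle

\section{Introduction}

Maximal inequalities are the usual route to almost everywhere convergence. In the presence of enough symmetry they are also a consequence of it. This paper determines which maximal inequality is forced by a.e.\ convergence. The main results are Theorems~\ref{main} and~\ref{sharp}.

Stein \cite{Stein} proved that if translation-invariant bounded operators on a compact homogeneous space converge a.e.\ for every $f\in L^p$, $1\le p\le2$, then their maximal operator is of weak type $(p,p)$. He also showed that this fails for $p>2$. Sawyer \cite{Sawyer} allowed ergodic families of transformations and removed the restriction $p\le 2$ for positive operators; see also Burkholder \cite{Burk}. Gao and Grafakos \cite{GG} gave bilinear versions of both results. Their main theorem states that a.e.\ convergence on $L^p\times L^q$, with $1\le p,q\le2$, implies a bound from $L^p\times L^q$ to $L^{r,\infty}$, where $1/r=1/p+1/q$.

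A parallel theory, due to Nikishin \cite{Nik} and Maurey \cite{Mau}, assumes no symmetry and gives weak-type bounds after a change of density. Its multilinear form is due to Kalton \cite{Kal} and Diestel \cite{Die1,Die2}. On a product of spaces of Rademacher types $s_j$ it yields the weak-type exponent $(\sum_j1/s_j)^{-1}$. These results involve the functions only through their norms, and the spaces only through their types. The inequality proved below takes the whole distribution of each function into account and requires no type.

Let $(M,\mu)$ be a nonatomic probability space, and let $G$ be a group of invertible measure-preserving transformations of $M$. We assume that $G$ is \emph{ergodic}: a set that is invariant modulo null sets under every $\tau\in G$ has measure $0$ or $1$. Every infinite homogeneous space of a compact group is an example. We write $f\dn(t)=\inf\{\lambda\ge0:\mu(|f|>\lambda)\le t\}$ for the decreasing rearrangement of $f$.

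A \emph{symmetric space} is a quasi-Banach space $X$ of complex measurable functions on $M$, with $\|1\|_X=1$, such that $g\in X$ and $f\dn\le g\dn$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. The Lebesgue, Lorentz and Orlicz spaces are examples. The $X$-norm of a function on $(0,1)$ means that of an equimeasurable function on $M$. For $f\in X$ and $0<t\le1$ put
\begin{equation}\label{omega}
\omega_X(f,t)=\big\|f\dn(t\,\cdot)\big\|_X+\Big(\frac1t\int_t^1f\dn(y)^2\,dy\Big)^{1/2}.
\end{equation}
This is finite, and it is at least $\|f\|_X$. Expressions of this kind are familiar from the work of Johnson and Schechtman \cite{JS} on sums of independent random variables.

\begin{definition}
Let $X_1,\dots,X_k$ be symmetric spaces. A sequence, or a finite family, of $k$-linear operators $T_m:X_1\times\dots\times X_k\to L^0(M)$ is \emph{admissible} if each $T_m$ has the following properties.
\begin{enumerate}[label=(A\arabic*)]
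\item It is continuous when $L^0(M)$ carries the topology of convergence in measure.
\item $T_m(f_1\circ\tau,\dots,f_k\circ\tau)=T_m(\vec f)\circ\tau$ a.e.\ for every $\tau\in G$.
\item For each $\vec f$, we have $T_m(\one_Ef_1,\dots,\one_Ef_k)\to T_m(\vec f)$ in measure as $\mu(E)\to1$.
\end{enumerate}
The maximal operator is $T^*\vec f=\sup_m|T_m(\vec f)|$.
\end{definition}

Condition (A3) follows from (A1) when $X_j=L^{p_j}$ with all $p_j<\infty$. On any spaces, it holds for operators given by absolutely convergent integrals.

\begin{theorem}\label{main}
Let $(T_m)$ be admissible on a product of symmetric spaces $X_1,\dots,X_k$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $C$ such that, for all $\vec f$ and all $0<t<1$,
\begin{equation}\label{ineq}
(T^*\vec f)\dn(t)\le C\prod_{j=1}^k\omega_{X_j}(f_j,t).
\end{equation}
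\item For all $\vec f$ in a dense $G_\delta$ set, $\limsup_m|T_m(\vec f)|=\infty$ a.e.
\end{enumerate}
\end{theorem}

In particular, \eqref{ineq} holds if for every $\vec f$ the sequence $T_m(\vec f)$ converges, or is merely pointwise bounded, on some set of positive measure.

\begin{corollary}\label{leb}
Let $X_j=L^{p_j}$ with $0<p_j\le\infty$. Suppose that $(T_m)$ is admissible and that, for every $\vec f$, $T^*\vec f<\infty$ on a set of positive measure. Then
\begin{equation}\label{twoterm}
(T^*\vec f)\dn(t)\le C\prod_{p_j\le2}\frac{\|f_j\|_{p_j}}{t^{1/p_j}}\ \prod_{p_j>2}\Big(\frac{\|f_j\|_{p_j}}{t^{1/p_j}}+\frac{\|f_j\|_2}{t^{1/2}}\Big).
\end{equation}
Consequently
\begin{equation}\label{weak}
\|T^*\vec f\|_{L^{r,\infty}}\le C\prod_{j=1}^k\|f_j\|_{p_j},\qquad \frac1r=\sum_{j=1}^k\frac1{\min(p_j,2)},
\end{equation}
and \eqref{weak} remains true without \textup{(A3)}.
\end{corollary}

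The case $k=2$, $1\le p_1,p_2\le2$ contains \cite[Theorem 1]{GG}. For finite exponents and an a.e.\ finite $T^*$, the estimate \eqref{weak} can also be obtained from \cite{Die1} by averaging over $G$, so we do not claim it as new. To our knowledge, \eqref{ineq} in this generality, and \eqref{twoterm} with some $p_j>2$, are new even for $k=1$. In that case \eqref{twoterm} reads
\begin{align*}
\mu(T^*f>\lambda)&\le C\big(\lambda^{-p}\|f\|_p^p+\lambda^{-2}\|f\|_2^2\big)&&\text{if }2<p<\infty,\\
\mu(T^*f>\lambda)&\le C\lambda^{-2}\|f\|_2^2\quad\text{for }\lambda\ge C\|f\|_\infty&&\text{if }p=\infty.
\end{align*}

The second theorem shows that these estimates are sharp.

\begin{theorem}\label{sharp}
Let $M=G=\T=\mathbb R/\mathbb Z$. In \textup{(a)} and \textup{(b)}, let the $X_j$ be rearrangement-invariant Banach function spaces in the sense of \cite{BS}, with $\|1\|_{X_j}=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
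\item Suppose that each $X_j$ is contained in some $L^p$ with $p>1$. There is $c>0$ with the following property. For every $\vec f$ and every $0<t\le1/8$ there are a finite admissible family, satisfying $\|T^*\vec u\|_{1/k}\le\prod_j\|u_j\|_{X_j}$ for all $\vec u$, and functions $g_j$ with $g_j\dn=f_j\dn$, such that
\[
(T^*\vec g)\dn(t)\ge c\prod_j\omega_{X_j}(f_j,t).
\]
\item For arbitrary $X_j$, let $\varphi_j(t)=\sup\{\omega_{X_j}(f,t):\|f\|_{X_j}\le1\}$, and let $\psi>0$ satisfy $\liminf_{t\to0}\psi(t)/\prod_j\varphi_j(t)=0$. There is an admissible sequence, tending to $0$ a.e.\ for every $\vec f$, that satisfies no bound $(T^*\vec f)\dn(t)\le C\psi(t)\prod_j\|f_j\|_{X_j}$.
\item Let $0<p_j\le\infty$, let $r$ be as in \eqref{weak}, and let $1/\rho=\sum_j1/p_j$. There is an admissible sequence of bounded operators from $\prod_jL^{p_j}$ to $L^\rho$, tending to $0$ a.e.\ for every $\vec f$, such that $T^*$ is not bounded into $L^{r,v}$ for any $v<\infty$. If some $p_j>2$, it is therefore not bounded into $L^{\rho,\infty}$.
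\item Theorem~\ref{main} is false without \textup{(A3)}, already for $k=1$ and $X_1=L^\infty$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{quant} below, the constant in \eqref{ineq} is uniform over the families in (a). Thus, under the hypothesis of (a), $\prod_j\omega_{X_j}(f_j,t)$ is, up to a constant, the best bound that depends only on the distributions of the $|f_j|$. For spaces such as $L^1$, which (a) excludes, we prove sharpness only in the sense of (b) and (c). We do not know whether the second term of \eqref{omega} can be reduced for individual functions when $X=L^1$.

Sections~\ref{prelim} and~\ref{proof} contain the proofs of Theorem~\ref{main} and Corollary~\ref{leb}. Theorem~\ref{sharp} is proved in Section~\ref{sharpness}, and the last two sections contain applications.

\medskip
\noindent{\bf Notation:} All random objects take finitely many values, and $\E$ denotes expectation with respect to them. The letter $\varepsilon$ with indices denotes independent random signs. For $0<s\le1$ we often use that $\|\cdot\|_s^s$ is subadditive.

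\section{Some preliminary lemmas}\label{prelim}

The first lemma is the mean ergodic theorem of Alaoglu and Birkhoff \cite{AB}, together with the usual covering consequence.

\begin{lemma}\label{avg}
For every real $\phi\in L^2(M)$ there are random elements $\tau$ of $G$ for which $\|\E\,\phi\circ\tau-\int\phi\,d\mu\|_2$ is arbitrarily small. For every measurable set $A$ and every $N$ there are $\tau_1,\dots,\tau_N\in G$ with
\[
\mu\Big(M\setminus\bigcup_n\tau_n^{-1}A\Big)\le e^{-N\mu(A)/2}.
\]
\end{lemma}

\begin{proof}
The closed convex hull of $\{\phi\circ\tau:\tau\in G\}$ in $L^2$ has a unique element of least norm. This element is $G$-invariant, so it is the constant $\int\phi\,d\mu$. That proves the first assertion. Now take $\phi=\one_A$ and pair with $\one_D$. We find, for each set $D$, some $\tau$ with $\mu(D\cap\tau^{-1}A)\ge\mu(A)\mu(D)/2$. Apply this $N$ times, with $D$ the part not yet covered.
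\end{proof}

Next we obtain a bound with a poor exponent. The use of random combinations of translates follows Stein \cite{Stein}.

\begin{lemma}\label{crude}
Let $X_1,\dots,X_k$ be quasi-Banach spaces of functions on $M$ on which $G$ acts isometrically, and let $(T_m)$ satisfy \textup{(A1)} and \textup{(A2)}. If alternative \textup{(ii)} of Theorem~\ref{main} fails, then there are $0<s\le1$ and $B<\infty$ such that
\begin{equation}\label{B}
\|T^*\vec f\|_s\le B\prod_j\|f_j\|_{X_j}\qquad\text{for all }\vec f.
\end{equation}
\end{lemma}

\begin{proof}
For $l=1,2,\dots$ let $\mathcal R_l=\{\vec f:\mu(T^*\vec f\le l)\ge1/l\}$. This set is closed. Indeed, if $\vec f^{\,i}\in\mathcal R_l$ and $\vec f^{\,i}\to\vec f$, pass to a subsequence along which $T_m(\vec f^{\,i})\to T_m(\vec f)$ a.e.\ for every $m$. Then $T^*\vec f\le l$ a.e.\ on $\limsup_i\{T^*\vec f^{\,i}\le l\}$, a set of measure at least $1/l$.

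If $\vec f$ lies in no $\mathcal R_l$, then $T^*\vec f=\infty$ a.e. Since (ii) fails, Baire's theorem gives $l$, $\vec f^{\,0}$ and $\eta>0$ such that $\vec f^{\,0}+\vec u\in\mathcal R_l$ whenever all $\|u_j\|_{X_j}\le\eta$. By iterating the quasi-triangle inequality, choose $\gamma\ge1$ so that any sum of $N$ elements of the unit ball of $X_j$ has quasi-norm at most $N^\gamma$.

Fix $\vec f$ with all $\|f_j\|_{X_j}\le1$, and fix $N$. Put
\[
H=2kl,\qquad \lambda_N=l(2H/\eta)^kN^{k\gamma},\qquad A=\{T^*\vec f>\lambda_N\},
\]
and take $\tau_1,\dots,\tau_N$ from Lemma~\ref{avg}. Let $z_{j,n}$ be independent and uniform on $\{1/H,2/H,\dots,1\}$. The tuple $\vec F$ given by
\[
F_j=f_j^0+\eta N^{-\gamma}\sum_{n=1}^Nz_{j,n}\,f_j\circ\tau_n
\]
always belongs to $\mathcal R_l$.

Let $x\in\tau_n^{-1}A$, outside a null set, and choose $m$ with $|T_m(\vec f)(\tau_nx)|>\lambda_N$. Fix all $z_{j,n'}$ with $n'\ne n$. Then $T_m(\vec F)(x)$ is affine in each of $z_{1,n},\dots,z_{k,n}$, and the coefficient $b$ of their product satisfies $|b|>l(2H)^k$. An affine function of slope $a$ has modulus less than $|a|/(2H)$ at no more than one of the $H$ grid points. By induction on $k$, we have $|T_m(\vec F)(x)|\ge|b|(2H)^{-k}>l$ except with probability at most $k/H=1/(2l)$. Therefore
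\[
\frac1l\le\E\,\mu(T^*\vec F\le l)\le\frac1{2l}+e^{-N\mu(A)/2}.
\]
Thus $\mu(T^*\vec f>\lambda_N)\le2\log(2l)/N$ for every $N$, which gives \eqref{B} for $s<1/(k\gamma)$.
\end{proof}

We shall use Khintchine's inequality in several variables \cite[Appendix C.5]{Gra}: for $s>0$,
\begin{equation}\label{Kh}
\Big(\sum|a_{n_1,\dots,n_k}|^2\Big)^{s/2}\le C_{k,s}\,\E\Big|\sum a_{n_1,\dots,n_k}\varepsilon^1_{n_1}\cdots\varepsilon^k_{n_k}\Big|^s.
\end{equation}

The next lemma is the key step. For $k=1$ it follows from Pisier's factorization theorem \cite{Pis}, in the quasi-Banach form of Kalton and Montgomery-Smith \cite[Theorem 4.1]{KM}. For $k\ge2$ it is essential that no independence is assumed among $h_1,\dots,h_k$.

\begin{lemma}\label{key}
Let $k\ge1$ and $0<s\le1$. There are $C_0,\alpha>0$, depending only on $k$ and $s$, with the following property. Let $L:L^\infty(M)^k\to L^s(\nu)$ be bounded and $k$-linear, where $\nu$ is any measure. Let $\vec h$ be a random $k$-tuple of functions with $|h_j|\le1$ and $\E|h_j|\le\epsilon$ a.e.\ for every $j$. Then
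\[
\E\|L(\vec h)\|_s^s\le C_0\,\epsilon^\alpha\|L\|^s.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, and we may assume $\|L\|\le1$ and $\epsilon\le1/2$. Approximate the values of $\vec h$ uniformly by simple functions of no larger modulus. This reduces matters to the case where they all lie in the algebra $\mathcal A$ of functions constant on the cells of a partition with $D$ cells. For this $L$ and $\mathcal A$, let $\theta(\epsilon)$ be the supremum of $\E\|L(\vec h)\|_s^s$ over all random tuples in $\mathcal A^k$ that satisfy the hypothesis. Since $\E\|h_1\|_\infty\le D\epsilon$, we have $\theta(\epsilon)\le(D\epsilon)^s$. In particular $\theta(0+)=0$.

Let $J=\lfloor\epsilon^{-1/2}\rfloor$, let $\vec h^{\,1},\dots,\vec h^{\,J}$ be independent copies of $\vec h$, and put
\[
P^i_j=h^i_j\prod_{i'\ne i}\big(1-|h_j^{i'}|\big).
\]
Then $\sum_i|P_j^i|\le1$, since this sum is the probability that exactly one of $J$ independent events occurs. By H\"older's inequality and \eqref{Kh}, for every outcome,
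\[
\frac1J\sum_i\|L(\vec P^{\,i})\|_s^s\le J^{-s/2}\int\Big(\sum_i|L(\vec P^{\,i})|^2\Big)^{s/2}d\nu\le C_{k,s}J^{-s/2}.
\]
By symmetry, $\E\|L(\vec P^{\,1})\|_s^s\le C\epsilon^{s/4}$.

Write $P_j^1=h_j^1-d_jh_j^1$, where $d_j=1-\prod_{i\ge2}(1-|h^i_j|)$. The tuple $\vec d$ is independent of $\vec h^{\,1}$, with $0\le d_j\le1$ and $\E d_j\le J\epsilon\le\epsilon^{1/2}$. Multilinearity gives
\[
L(\vec P^{\,1})=L(\vec h^{\,1})+\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{|I|}L_I,
\]
where $L_I$ has the argument $d_jh_j^1$ for $j\in I$ and $h_j^1$ for $j\notin I$.

If $|I|<k$, condition on $\vec h^{\,1}$. Then $L_I$ is an $|I|$-linear operator of norm at most $1$ applied to $(d_j)_{j\in I}$. By the induction hypothesis, $\E\|L_I\|_s^s$ is at most a constant times a positive power of $\epsilon$. There are no such terms when $k=1$. If $|I|=k$, then $\E|d_jh_j^1|\le\epsilon^{3/2}$ for every $j$, so $\E\|L_I\|_s^s\le\theta(\epsilon^{3/2})$. Hence
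\[
\theta(\epsilon)\le C\epsilon^\alpha+\theta(\epsilon^{3/2}),
\]
with $C$ and $\alpha$ depending only on $k$ and $s$. Iterating and using $\theta(0+)=0$, we obtain $\theta(\epsilon)\le C\sum_{i\ge0}\epsilon^{\alpha(3/2)^i}\le C_0\epsilon^\alpha$.
\end{proof}

The last lemma is a known inequality of Grothendieck--Maurey type. We derive it from Lemma~\ref{key} in the manner of \cite[Theorem 4.3]{KM}.

\begin{lemma}\label{MZ}
Let $L$ be as in Lemma~\ref{key}, and suppose that $\sum_{n=1}^N|u_{j,n}|^2\le1$ for each $j$. Then
\[
\int\max_n|L(u_{1,n},\dots,u_{k,n})|^s\,d\nu\le C\|L\|^s,
\]
where $C$ depends only on $k$ and $s$.
\end{lemma}

\begin{proof}
Put $\xi_j=\sum_n\varepsilon_n^ju_{j,n}$. By \eqref{Kh} it is enough to prove that $\E\|L(\vec\xi\,)\|_s^s\le C\|L\|^s$.

Let $k=1$ and $\xi=\xi_1$. We have $\PP(|\xi(x)|>\lambda)\le4e^{-\lambda^2/4}$ for a.e.\ $x$. Write $\xi=\sum_{\ell\ge0}2^\ell h_\ell$, where $h_0=\xi\one_{\{|\xi|\le1\}}$ and $h_\ell=2^{-\ell}\xi\one_{\{2^{\ell-1}<|\xi|\le2^\ell\}}$ for $\ell\ge1$. The sum is finite, $|h_\ell|\le1$, and $\E|h_\ell|\le4\exp(-4^{\ell-2})$. Lemma~\ref{key} gives
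\[
\E\|L(\xi)\|_s^s\le C\|L\|^s\sum_\ell2^{\ell s}\exp(-\alpha4^{\ell-2})\le C\|L\|^s.
\]
For general $k$, apply this in one variable at a time. At step $j$, regard $L(\xi_1,\dots,\xi_{j-1},\cdot,\dots,\cdot)$ as an operator with values in $L^s(\PP\times\nu)$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

Alternatives (i) and (ii) exclude each other, since (i) makes $T^*\vec f$ finite a.e. In view of Lemma~\ref{crude}, Theorem~\ref{main} follows from the next proposition.

\begin{proposition}\label{quant}
Let $(T_m)$ be admissible and satisfy \eqref{B} for some $0<s\le1$. Then \eqref{ineq} holds with a constant $C_1B$, where $C_1$ depends only on $k$, $s$ and the quasi-triangle constants of the $X_j$.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that the family is finite. Fix $t$ and nonzero $f_1,\dots,f_k$, write $\omega_j=\omega_{X_j}(f_j,t)$, and set
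\[
\Lambda=\sup\Big\{\int_A(T^*\vec u)^s\,d\mu:\ \mu(A)\le t,\ |u_j|\le|f_j|\text{ for all }j\Big\}.
\]
Then $t\,(T^*\vec f)\dn(t)^s\le\Lambda\le B^s\prod_j\omega_j^s$. We assume $\Lambda>0$ and prove that
\begin{equation}\label{goal}
\Lambda\le CtB^s\prod_j\omega_j^s.
\end{equation}
The plan is to take about $1/t$ random translates of a nearly extremal tuple and delete the points where they overlap. The deletion controls their square functions. Lemma~\ref{key} and extremality show that it costs only a fixed fraction of $\Lambda$.

Let $C_0$ and $\alpha$ be valid in Lemma~\ref{key} for all degrees up to $k$. Fix $\epsilon\in(0,1)$, depending only on $k$ and $s$, with
\[
\frac{1-\epsilon}2-2^kC_0\epsilon^\alpha\ge\frac14,
\]
and put $N=\lfloor\epsilon/((4k+2)t)\rfloor$. If $N=0$, then $t$ is bounded below and \eqref{goal} is clear. So we assume $N\ge1$, in which case $\epsilon/(8k+4)\le Nt\le1$.

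\smallskip
\emph{Step 1: the construction.} Choose $A$ and $\vec u$ as in the definition of $\Lambda$, with $\int_A(T^*\vec u)^s\,d\mu>\Lambda/2$. Choose a measurable $m(x)$ with $T^*\vec u(x)=|T_{m(x)}(\vec u)(x)|$, and define
\[
L(\vec h)(x)=\one_A(x)\,T_{m(x)}(h_1u_1,\dots,h_ku_k)(x),\qquad h_j\in L^\infty(M).
\]
As an operator into $L^s$, it satisfies $\|L\|^s\le\Lambda$ and $\|L(1,\dots,1)\|_s^s>\Lambda/2$. By (A3) and Fatou's lemma there is $\delta>0$ such that
\begin{equation}\label{trunc}
\int_{E'}|L(\one_{E'},\dots,\one_{E'})|^s\,d\mu>\frac\Lambda2\qquad\text{whenever }\mu(E')>1-\delta.
\end{equation}
Let
\[
\phi=\one_A+\sum_{j=1}^k\min\big(1,|f_j|^2/\omega_j^2\big).
\]
The $j$th minimum has integral at most $t+\omega_j^{-2}\int_t^1(f_j\dn)^2\le2t$, so $\int\phi\,d\mu\le(2k+1)t$. By Lemma~\ref{avg} there is a random $\tau\in G$ for which the set
\[
E=\{\E\,\phi\circ\tau\le(4k+2)t\}
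\]
has measure greater than $1-\delta$. Let $\tau_1,\dots,\tau_N$ be independent copies of $\tau$. Let $\chi_n$ be the indicator of $\{\sum_{n'\ne n}\phi\circ\tau_{n'}<1\}$, and put
\[
g_{j,n}=\one_E\,\chi_n\,(u_j\circ\tau_n),\qquad\vec g_n=(g_{1,n},\dots,g_{k,n}).
\]
The function $\chi_n$ is independent of $\tau_n$, and Markov's inequality gives $\E(1-\chi_n)\le\epsilon$ on $E$.

\smallskip
\emph{Step 2: the upper bound.} We claim that, for every outcome,
\begin{equation}\label{upper}
\int_M\max_n(T^*\vec g_n)^s\,d\mu\le CB^s\prod_j\omega_j^s.
\end{equation}
At a point where $\chi_n=1$ for some $n$, we have $\sum_{n'\ne n}|f_j\circ\tau_{n'}|^2\le\omega_j^2$. At all other points every $g_{j,n}$ vanishes. Hence
\[
\Big(\sum_n|g_{j,n}|^2\Big)^{1/2}\le\sigma_j:=\omega_j+\max_n|f_j\circ\tau_n|.
\]
Since $\mu(\max_n|f_j\circ\tau_n|>\lambda)\le t^{-1}\mu(|f_j|>\lambda)$, the rearrangement of this maximum is at most $f_j\dn(t\,\cdot)$. Thus $\|\sigma_j\|_{X_j}\le C\omega_j$.

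Choose a measurable $m'(x)$ with $\max_nT^*\vec g_n(x)=\max_n|T_{m'(x)}(\vec g_n)(x)|$. By \eqref{B}, the operator
\[
\vec h\mapsto T_{m'(x)}(h_1\sigma_1,\dots,h_k\sigma_k)(x)
\]
has norm at most $CB\prod_j\omega_j$ from $L^\infty(M)^k$ to $L^s$. Lemma~\ref{MZ}, applied to the functions $g_{j,n}/\sigma_j$, gives \eqref{upper}.

\smallskip
\emph{Step 3: the lower bound.} Because $\phi\ge1$ on $A$, the sets $D_n=\{\chi_n=1\}\cap\tau_n^{-1}A$ are pairwise disjoint. Fix $n$ and condition on $\tau_n$. Put
\[
e=\one_E\circ\tau_n^{-1},\qquad\chi=(\one_E\chi_n)\circ\tau_n^{-1},\qquad d=e-\chi.
\]
Under this conditioning, $e$ is the indicator of a fixed set of measure greater than $1-\delta$. Also $0\le d\le e$ and $\E d\le\epsilon e$. Since $g_{j,n}=(\chi u_j)\circ\tau_n$, condition (A2) gives
\begin{align*}
\int_{D_n}(T^*\vec g_n)^s\,d\mu&\ge\int\chi\,|L(\chi,\dots,\chi)|^s\,d\mu\\
&\ge\int\chi\,|L(e,\dots,e)|^s\,d\mu-\|L(\chi,\dots,\chi)-L(e,\dots,e)\|_s^s.
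\end{align*}
By \eqref{trunc}, the first term in the last line has expectation at least $(1-\epsilon)\Lambda/2$. In the second, substitute $\chi=e-d$ and expand. This produces $2^k-1$ terms, each with $d$ in a nonempty set of arguments and the fixed function $e$ in the others. By Lemma~\ref{key}, each contributes at most $C_0\epsilon^\alpha\Lambda$ to the expectation. Our choice of $\epsilon$ now gives
\[
\E\int_{D_n}(T^*\vec g_n)^s\,d\mu\ge\frac\Lambda4.
\]
Remove the conditioning, sum over $n$, and compare with \eqref{upper}. We obtain $N\Lambda/4\le CB^s\prod_j\omega_j^s$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{leb}]
The hypothesis rules out (ii). For $X=L^p$, the first term of \eqref{omega} is at most $t^{-1/p}\|f\|_p$, and the second is at most $t^{-1/2}\|f\|_2$. If $p\le2$, then
\[
\int_t^1(f\dn)^2\le f\dn(t)^{2-p}\|f\|_p^p\le t^{1-2/p}\|f\|_p^2,
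\]
so the second term is also at most $t^{-1/p}\|f\|_p$. This gives \eqref{twoterm}, and \eqref{weak} follows.

To obtain \eqref{weak} without (A3), modify the preceding proof for the indices with $p_j=\infty$. For these, put $\omega_j=\sigma_j=t^{-1/2}\|f_j\|_\infty$ and $g_{j,n}=u_j\circ\tau_n$, and keep the $j$th argument of $L$ equal to $1$. Step 2 is still valid because $Nt\le1$. Inequality \eqref{trunc} is now needed only in the variables with $p_j<\infty$, where it follows from (A1).
\end{proof}

\section{The sharpness of the estimates}\label{sharpness}

In this section we prove Theorem~\ref{sharp}. Identify $\T$ with $[0,1)$. Let $N\ge1$, $\delta=1/N$ and $I_n=[n\delta,(n+1)\delta)$. The following lemma realizes the two terms of \eqref{omega} separately.

\begin{lemma}\label{blocks}
Let $X$ be a rearrangement-invariant Banach function space on $\T$, and let $f\in X$. In each case below there are a finite family of convolutions with bounded kernels, with maximal operator $S$, and a function $g$ with $g\dn=f\dn$, that have the stated properties.
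\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\|Su\|_1\le3\|u\|_X$ for all $u$, and $Sg\ge\frac14\|f\dn(\delta\,\cdot)\|_X$ on $[0,\delta]$.
\item $\|Su\|_2\le\|u\|_2$ and $\|Su\|_1\le C_p\|u\|_p$ for all $u$ and all $p>1$, and
\[
Sg\ge\frac13\Big(\frac1\delta\int_\delta^1(f\dn)^2\Big)^{1/2}\qquad\text{on }[0,\delta/4].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $g=f\dn$. Choose a bounded $w\ge0$ on $(0,1)$, of norm at most $1$ in the associate space $X'$, with $\int_0^1f\dn(\delta y)w(y)\,dy\ge\frac12\|f\dn(\delta\,\cdot)\|_X$. Put
\[
Wu(x)=\int_0^1u(x+\delta y)w(y)\,dy.
\]
Our family consists of the operators $u\mapsto Wu(\cdot-a)$, with $a$ in a finite subset of $[0,\delta]$. Since $Wg$ is continuous, the lower bound holds if this subset is sufficiently dense.

Let $z_n$ maximize the continuous function $W|u|$ on $[(n-1)\delta,(n+1)\delta]$. Define $w_n(z_n+\delta y)=w(y)$ for $0<y<1$, and $w_n=0$ elsewhere. Then
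\[
\|Su\|_1\le\sum_{n=0}^{N-1}\delta\,(W|u|)(z_n)=\int_\T|u|\sum_nw_n\le3\int_\T|u|\max_nw_n,
\]
because almost every point lies in at most three of the supports. Since $(\max_nw_n)\dn\le w\dn$, the last expression is at most $3\|u\|_X$.

(2) Put $a_n=f\dn((n+1)\delta)$ for $0\le n\le N-2$. Then $\|a\|_{\ell^2}^2\ge\delta^{-1}\int_\delta^1(f\dn)^2$, and we may assume $a\ne0$. Let $c_n=a_n/\|a\|_{\ell^2}$, and define
\begin{align*}
g\big((n+y)\delta\big)&=f\dn\big((n+y)\delta\big)e^{2\pi i2^ny}\qquad(0\le n<N,\ 0\le y<1),\\
V_nu(x)&=\int_0^1u\big(x+(n+y)\delta\big)e^{-2\pi i2^ny}\,dy.
\end{align*}
Our family consists of the operators $\sum_n\zeta_nc_nV_n$ with $\zeta_n\in\{\pm1,\pm i\}$. Thus
\[
2^{-1/2}\sum_nc_n|V_nu|\le Su\le\sum_nc_n|V_nu|.
\]
Let $u_x(y)=u(x+\delta y)$ for $0\le y<1$, so that $V_nu(x)=\widehat{u_{x+n\delta}}(2^n)$. Translating each term separately gives
\[
\|Su\|_1\le\int_\T\Big(\sum_n|\widehat{u_x}(2^n)|^2\Big)^{1/2}dx\le C_p\int_\T\|u_x\|_p\,dx\le C_p\|u\|_p.
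\]
Here we used the classical inequality $(\sum_n|\hat v(2^n)|^2)^{1/2}\le C_p\|v\|_p$ for $p>1$, which is dual to the $L^{p'}$ bound for lacunary series \cite[Chapter V]{Zyg}. The $L^2$ bound follows in the same way from $(Su)^2\le\sum_n|V_nu|^2$ and Bessel's inequality.

Finally, let $x=\vartheta\delta$ with $0\le\vartheta\le1/4$. For $y<1-\vartheta$, the integrand in $V_ng(x)$ has constant argument and modulus at least $a_n$. For the remaining $y$, its modulus is at most $a_n$. Hence $|V_ng(x)|\ge a_n/2$, and $Sg(x)\ge\|a\|_{\ell^2}/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Choose $N$ with $4t<\delta\le8t$. The dilation $F\mapsto F(\cdot/8)$ has norm at most $8$ on $X_j$, so $\|f_j\dn(t\,\cdot)\|_{X_j}\le8\|f_j\dn(\delta\,\cdot)\|_{X_j}$. Also $t^{-1}\int_t^\delta(f_j\dn)^2\le7f_j\dn(t)^2$ and $f_j\dn(t)\le\|f_j\dn(t\,\cdot)\|_{X_j}$. It follows that $\omega_{X_j}(f_j,t)\le C\omega_{X_j}(f_j,\delta)$.

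For each $j$, apply the case of Lemma~\ref{blocks} that corresponds to the larger term of $\omega_{X_j}(f_j,\delta)$. Form all products of one operator from each of the $k$ families, the $j$th factor acting on $u_j$. This family is admissible, and its maximal operator is $\prod_jS_ju_j$. By H\"older's inequality it is bounded into $L^{1/k}$, with norm depending only on the spaces. On the interval $[0,\delta/4]$, whose length exceeds $t$, we have $\prod_jS_jg_j\ge c\prod_j\omega_{X_j}(f_j,t)$. Multiplying the operators by a constant gives (a).

\smallskip
(b) Suppose that $X_j$ is contained in no $L^p$ with $p>1$, and put
\[
\Delta(t)=\sup\{\|f\dn(t\,\cdot)\|_{X_j}:\|f\|_{X_j}\le1\}.
\]
This function is nonincreasing and submultiplicative. If $\Delta(t_0)<1/t_0$ for some $t_0<1$, then $f\dn(t)\le\Delta(t)\|f\|_{X_j}\le Ct^{-\beta}\|f\|_{X_j}$ for some $\beta<1$, contrary to our assumption. So $\Delta(t)\ge1/t$. The second term of \eqref{omega} is at most $\|f\|_1/t\le\|f\|_{X_j}/t$. Hence $\varphi_j\le2\Delta$, and for this $j$ case (1) of Lemma~\ref{blocks} is enough.

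For arbitrary spaces and each $t\le1/8$, the proof of (a) therefore gives a finite family of norm at most $1$ into $L^{1/k}$, and functions $g_j$ in the unit balls, with $(T^*\vec g)\dn(t)\ge c\prod_j\varphi_j(t)$. Choose $t_i\to0$ with $\psi(t_i)\le4^{-i}\prod_j\varphi_j(t_i)$. Multiply the family for $t_i$ by $2^{-i}$, and list these families one after another. The resulting sequence tends to $0$ a.e., since $\sum_i2^{-i/k}<\infty$, and it violates every bound of the stated form.

\smallskip
(c) Let $N\ge2$. If $p_j\le2$, use the identity operator and $g_j=N^{1/p_j}\one_{I_0}$. If $p_j>2$, use Lemma~\ref{blocks}(2) with $f=1$. The products $T$ of these operators are bounded into $L^\rho$. Their maximal operator $S$ satisfies $\|S\vec u\|_r\le\prod_j\|u_j\|_{p_j}$. Moreover $\|g_j\|_{p_j}=1$ and $S\vec g\ge cN^{1/r}$ on $[0,\delta/4]$.

Enlarge the family to all operators $n^{-1/r}T(\vec u)(\cdot-n\delta)$ with $1\le n\le N$, and call the new maximal operator $S_N$. Then
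\[
\mu(S_N\vec u>\lambda)\le\sum_{n\ge1}\mu\big((S\vec u)^r>n\lambda^r\big)\le\lambda^{-r}\prod_j\|u_j\|_{p_j}^r.
\]
On the other hand, $S_N\vec g\ge c(N/n)^{1/r}$ on $n\delta+[0,\delta/4]$. Hence $(S_N\vec g)\dn(t)\ge c't^{-1/r}$ for $\delta/4\le t<1/4$, and $\|S_N\vec g\|_{L^{r,v}}\ge c_v(\log N)^{1/v}$.

Choose $N_i$ with $\log N_i\ge2^{i^2}$, multiply the $i$th family by $2^{-i}$, and list the families in order. The sequence tends to $0$ a.e.\ by the Borel--Cantelli lemma. Its maximal operator is bounded into no $L^{r,v}$ with $v<\infty$. If some $p_j>2$, then $\rho>r$ and $L^{\rho,\infty}\subset L^{r,1}$, which gives the last assertion.

\smallskip
(d) We use an invariant mean of the kind studied by Rudin \cite{Rud}. Consider the states on $L^\infty(\T)$ that take the value $1$ on the indicator of every dense open set. They form a convex, weak$^*$ compact, translation-invariant set. It is nonempty because finite intersections of dense open sets have positive measure. By the Markov--Kakutani theorem it contains a translation-invariant state $\mathfrak m$. On $C(\T)$, this state is the Lebesgue integral.

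For $h\in C(\T)$ we have $|\mathfrak m(fh)|\le\|f\|_\infty\|h\|_1$. The formula $\int\Pi(f)h=\mathfrak m(fh)$ therefore defines a contraction $\Pi$ of $L^\infty$ that commutes with translations. If $f$ is continuous and $E$ is dense and open, then $\Pi(\one_Ef)=f$.

Let $\mathcal H$ be the conjugate function operator and let $T_m=\mathcal H\Pi$ for all $m$. Then (A1) and (A2) hold, and (ii) fails. If (i) held, applying it to $\one_Ef$ with $f$ continuous would give
\[
(\mathcal Hf)\dn(t)\le C\|f\|_\infty\big(1+(\mu(E)/t)^{1/2}\big).
\]
Dense open sets can have arbitrarily small measure. So $\mathcal Hf$ would be bounded for every continuous $f$, which is false.
\end{proof}

\section{An application concerning Orlicz spaces}

Stein \cite{Stein} extended his theorem to Orlicz spaces $L^\Phi$ under the assumption that $\Phi(\sqrt u)$ is concave. Theorem~\ref{main} shows what happens without this assumption. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\Phi(1)=1$, and give $L^\Phi$ the Luxemburg norm. Put
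\[
\widetilde\Phi(u)=u^2\quad(0\le u\le1),\qquad\widetilde\Phi(u)=\Phi(u)\quad(u\ge1).
\]

\begin{proposition}\label{orlicz}
Let $(T_m)$ be admissible on $L^{\Phi_1}\times\dots\times L^{\Phi_k}$. Suppose that, for every $\vec f$, $T^*\vec f<\infty$ on a set of positive measure. Then there is $C$ such that, for all $\vec f$ and all $\lambda_1,\dots,\lambda_k>0$,
\[
\mu\big(T^*\vec f>C\lambda_1\cdots\lambda_k\big)\le\sum_{j=1}^k\int_M\widetilde\Phi_j\big(|f_j|/\lambda_j\big)\,d\mu.
\]
\end{proposition}

\begin{proof}
Let $t$ be the right-hand side. We may assume $0<t<1$. Since $\mu(|f_j|>\lambda_j)\le t$, we have $f_j\dn\le\lambda_j$ on $[t,1)$, and hence $\int_t^1(f_j\dn)^2\le\lambda_j^2t$. Since $\Phi_j\le1+\widetilde\Phi_j$,
\[
\int_0^1\Phi_j\big(f_j\dn(ty)/\lambda_j\big)\,dy\le2.
\]
By convexity, $\|f_j\dn(t\,\cdot)\|_{L^{\Phi_j}}\le2\lambda_j$. Thus $\omega_{L^{\Phi_j}}(f_j,t)\le3\lambda_j$, and \eqref{ineq} gives the result.
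\end{proof}

If $\Phi(\sqrt u)$ is concave, then $\widetilde\Phi\le\Phi$, and the case $k=1$ is Stein's inequality.

\section{An application concerning Fourier series of continuous functions}

Let $\beta_m$ be finitely supported functions on $(\mathbb Z^d)^k$, and consider the summation method
\[
T_m(\vec f)(x)=\sum_{\xi_1,\dots,\xi_k\in\mathbb Z^d}\beta_m(\xi_1,\dots,\xi_k)\,\hat f_1(\xi_1)\cdots\hat f_k(\xi_k)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_k)}
\]
on $\T^d$. Examples are the linear and bilinear Bochner--Riesz means, including the spherical partial sums.

\begin{proposition}
Suppose that, for every $k$-tuple of continuous functions, $T_m(\vec f)$ converges on a set of positive measure. Then, for all bounded measurable $f_j$,
\[
(T^*\vec f)\dn(t)\le C\prod_{j=1}^k\big(\|f_j\|_\infty+t^{-1/2}\|f_j\|_2\big).
\]
In particular, there is $C'$ such that, for all measurable sets $E_j\subset\T^d$,
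\[
\mu\big(T^*(\one_{E_1},\dots,\one_{E_k})>C'\big)\le\mu(E_1)+\dots+\mu(E_k).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{crude} with $X_j=C(\T^d)$ gives \eqref{B} for continuous functions. Fej\'er means do not increase the $L^\infty$ norm, and each $T_m$ involves finitely many Fourier coefficients. Fatou's lemma therefore extends \eqref{B} to bounded functions. The operators are admissible on $L^\infty(\T^d)^k$, so Proposition~\ref{quant} gives the first inequality. For the second, take $t=\sum_j\mu(E_j)$, which we may assume lies in $(0,1)$.
\end{proof}

\end{document}
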